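\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title[The dichotomy for a cross-attraction system]{A short proof of the dichotomy between global existence and blow-up in a degenerate cross-attraction system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a degenerate chemotaxis system for two mutually attracting species in dimension $d\geq3$. Carrillo and Lin identified two curves of diffusion exponents which separate global existence from blow-up. We give a short, self-contained proof of their theorem, in which both halves rest on one elementary Poincar\'e inequality. Above the curves, a single level-set estimate turns the free energy bound into a uniform bound. On and below the curves, the second moment plus a negative power of the absolute value of the free energy decreases at least linearly, so every solution with negative free energy blows up. No symmetry is assumed. The results on the critical curves follow as well, with a sharp critical mass.
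\end{abstract}

\maketitle

\section{Introduction}

Macrophages and tumor cells attract one another through the chemicals they secrete \cite{KPE}. With nonlinear diffusion, their densities $u$ and $w$ are modelled in $\R^d$, $d\geq3$, by
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u^{m_1}-\nabla\cdot(u\nabla v),& v=\K*w,\\
w_t=\Delta w^{m_2}-\nabla\cdot(w\nabla z),& z=\K*u,\\
u(\cdot,0)=u_0,\quad w(\cdot,0)=w_0.
\end{cases}
\end{equation}
Here $m_1,m_2>1$, and $\K(x)=c_d|x|^{2-d}$ is normalized by $-\Delta\K=\delta_0$. The initial data have masses $M_1=\|u_0\|_1$, $M_2=\|w_0\|_1$ and satisfy
\begin{equation}\label{data}
0\leq u_0,w_0\in L^1(\R^d;(1+|x|^2)dx)\cap L^\infty(\R^d).
\end{equation}
The free energy is $\F=\A-\HH$, where
\[
\A[u,w]=\frac{1}{m_1-1}\int u^{m_1}+\frac{1}{m_2-1}\int w^{m_2},\qquad \HH[u,w]=\int u\,\K*w .
\]
In terms of $j_1=\nabla u^{m_1}-u\nabla v$ and $j_2=\nabla w^{m_2}-w\nabla z$, its dissipation is
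\[
\D=\int_{\{u>0\}}\frac{|j_1|^2}{u}+\int_{\{w>0\}}\frac{|j_2|^2}{w}.
\]

For a single species, the critical diffusion exponent is $m_c=2-2/d$. Solutions are global above $m_c$ and may blow up below it \cite{Su}, while at $m_c$ there is a critical mass \cite{BCL}. The usual proof of blow-up bounds the derivative of the second moment by a positive multiple of the free energy.

Systems with two species and two chemicals were studied by Tao and Winkler \cite{TW}. For \eqref{sys}, Carrillo and Lin \cite{CL} found the critical curves. The pair $\m=(m_1,m_2)$ is called \emph{subcritical}, \emph{critical} or \emph{supercritical} according as
\[
m_1m_2+\tfrac2d\max\{m_1,m_2\}-m_1-m_2
\]
is positive, zero or negative. By symmetry we assume $m_1\geq m_2$ throughout. Writing $p'=p/(p-1)$, the three cases then correspond to the sign of
\begin{equation}\label{sigma}
\sigma:=m_2-\Big(1-\frac2d\Big)m_1'=\frac{m_1m_2+2m_1/d-m_1-m_2}{m_1-1}.
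\end{equation}
The critical set consists of the point $\mathbf I=(m_c,m_c)$ and the curve $L_1$, on which $m_2<m_c<m_1<d/2$. The second curve $L_2$ of \cite{CL} is the mirror image of $L_1$. Since $(1-2/d)m_c'=m_c$, we have $m_2\leq m_c$ if $\sigma\leq0$, and $m_2<m_c$ if $\sigma<0$.

In \cite{CL}, global existence is derived from coupled $L^p$--$L^q$ estimates followed by Moser iteration; see \cite{Zh} for bounded domains. Blow-up is delicate when $m_1>m_c$, because the usual bound on the second moment fails. The argument in \cite[Section 5]{CL} uses explicit data and continuity in time. As written in the arXiv version, it chooses the support small in terms of a time which itself depends on the support. The sequel \cite{CL2} gives sharp criteria, but its blow-up theorems assume $m_1,m_2\leq m_c$. Cai, Li and Zeng \cite{CLZ} reach the whole supercritical range for radial solutions of a nondegenerate variant in a ball, using a comparison principle and explicit subsolutions.

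Our aim is a short proof for \eqref{sys} that covers all exponents. We use the solution concepts of \cite{CL}.

\begin{definition}\label{def}
A \emph{weak solution} on $[0,T]$ is a pair of nonnegative functions
\[
u,w\in C([0,T];L^1(\R^d))\cap L^\infty(\R^d\times(0,T)),\qquad u^{m_1},w^{m_2}\in L^2(0,T;H^1(\R^d)),
\]
which satisfies \eqref{sys} in the sense of distributions. It is a \emph{free energy solution} if also $u^{m_1-1/2},w^{m_2-1/2}\in L^2(0,T;H^1(\R^d))$ and $\F(t)+\int_0^t\D\leq\F(0)$ for all $t$. A solution on $[0,\Tm)$ is a solution on each $[0,T]$ with $T<\Tm$. It is \emph{maximal} if either $\Tm=\infty$, or $\Tm<\infty$ and
\[
N(t):=\max\{\|u(t)\|_\infty,\|w(t)\|_\infty\}\to\infty\quad\text{as }t\to\Tm .
\]
In the second case it \emph{blows up in finite time}.
\end{definition}

The main theorem contains \cite[Theorem 1.3]{CL}.

\begin{theorem}\label{main}
For all data satisfying \eqref{data}, system \eqref{sys} has a maximal free energy solution.

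$i)$ If $\m$ is subcritical, every maximal solution is global and uniformly bounded.

$ii)$ If $\m$ is critical or supercritical and $\F[u_0,w_0]<0$, every maximal solution blows up in finite time. If $\m$ is supercritical, such data exist in $C_c^\infty(\R^d)$ for all masses $M_1,M_2>0$.
\end{theorem}

Part $ii)$ starts from an identity. Let $I=\int|x|^2(u+w)$ and $\xi=m_1'u^{m_1-1}-v$. Then
\begin{equation}\label{key}
\frac{I'}{2d}=(m_2-1)\F+\sigma\int u^{m_1}+(m_c-m_2)\int u\xi .
\end{equation}
If $\sigma\leq0$ and $\F<0$, only the last term can be positive. The dissipation controls $\int u|\nabla\xi|^2$, so a Poincar\'e inequality bounds that term. The same inequality gives the $L^\infty$ bound in part $i)$.

The method also yields the results of \cite[Theorem 1.4]{CL} on the critical set. Let $S_{M_i}=\{0\leq f\in L^1\cap L^{m_i}:\|f\|_1=M_i\}$ and
\[
\Lambda=\sup\big\{\HH[f,g]/\A[f,g]:\ f\in S_{M_1},\ g\in S_{M_2}\big\}.
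\]
The masses $M_{2c}$ and $M_c$ below are those of \cite{CL}; they are defined in \eqref{masses}.

\begin{theorem}\label{crit}
Let $\m$ be critical and $M_1,M_2>0$.

$i)$ If $\Lambda<1$, every maximal solution with these masses is global and uniformly bounded. If $\Lambda>1$, there are data in $C_c^\infty(\R^d)$ with these masses which blow up in finite time.

$ii)$ On $L_1$, $\Lambda=(M_2/M_{2c})^{2/d}$. For $M_2\leq M_{2c}$, the infimum of $\F$ on $S_{M_1}\times S_{M_2}$ is zero and is not attained. There is also $N_0>0$ such that blow-up data with $\|u_0\|_{m_1/m_2}=X$ and $\|w_0\|_1=M_2$ exist whenever $XM_2>N_0(X^{m_1}+M_2^{m_2})$.

$iii)$ At $\mathbf I$,
\[
\frac{2M_1M_2}{M_1^{m_c}+M_2^{m_c}}\leq M_c^{2/d}\Lambda\leq(M_1M_2)^{1/d},
\]
and $\F$ has a minimizer in $S_{M_1}\times S_{M_2}$ if $M_1=M_2=M_c$.

$iv)$ Blow-up is simultaneous: if $\Tm<\infty$, then $1+\int u^{m_1}$ and $1+\int w^{m_2}$ are comparable on $[0,\Tm)$, and both are unbounded.
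\end{theorem}

At $\mathbf I$ the threshold $\Lambda=1$ is due to \cite{CL2}. To our knowledge, the negative energy criterion for $m_1>m_c$ is new, and so is the sharpness of $M_{2c}$.

Several ideas are borrowed. The regularization is that of \cite{Su,CL}, here with a delayed drift, and the bound of $\HH$ by the Hardy--Littlewood--Sobolev (HLS) inequality follows \cite{BCL,CL}. The level-set iteration is that of De Giorgi and Stampacchia \cite{St}. Weighted Poincar\'e inequalities and the weights we use belong to the Muckenhoupt theory \cite{CR,FKS}; we prove the little that is needed. Winkler \cite{Wi} used the dissipation to force blow-up in a radial, fully parabolic problem. The proof of Theorem \ref{main} quotes three standard results: classical solvability of a scalar uniformly parabolic equation, the chain rule for convex functionals, and the HLS inequality.

Section 2 constructs maximal solutions, and Section 3 contains the estimates on the free energy and its dissipation. Global existence is proved in Section 4 and blow-up in Section 5.

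\section{Approximated system and maximal solutions}

Splitting $\K$ at $|x|=1$ shows that $\|\K*g\|_\infty$, $\|\nabla\K*g\|_\infty$ and $\|\nabla\K*g\|_2$ are at most $C(\|g\|_1+\|g\|_\infty)$. In this section we argue for $u$, with $m=m_1$. The same statements and proofs apply to $w$.

\begin{lemma}\label{local}
Assume \eqref{data}, let $B>0$ be an upper bound for $u_0$ and $w_0$, and let $T=1/(3B)$. Then \eqref{sys} has a distributional solution with
\begin{equation}\label{class}
0\leq u,w\in L^\infty(0,T;L^1\cap L^\infty),\qquad u^{m_1},w^{m_2}\in L^2(0,T;H^1).
\end{equation}
\end{lemma}

\begin{proof}
Approximate the data in $L^1$ by $C_c^\infty$ functions with values in $[0,B]$. For $\e=T/n$, solve successively on the intervals $[i\e,(i+1)\e]$
\begin{equation}\label{approx}
\partial_tu_\e=\Delta(u_\e+\e)^{m}-\nabla\cdot(u_\e\nabla v_\e),\qquad v_\e=\K*w_\e(i\e),
\end{equation}
and the corresponding equation for $w_\e$. These are two decoupled scalar equations with given drifts.

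By \cite[Chapter V, Theorem 8.1]{LSU}, an equation $f_t=\Delta a(f)-\nabla\cdot(fb)$, with $a$ smooth, $0<c\leq a'\leq C$, and $b$ and $f(0)$ in $C_b^{2+\gamma}(\R^d)$, has a solution in $C_b^{2+\gamma,1+\gamma/2}$ on any bounded time interval. We apply this after modifying the nonlinearity outside $[0,2B]$. The maximum principle gives
\[
0\leq u_\e(t)\leq\|u_\e(i\e)\|_\infty\, e^{(t-i\e)\|w_\e(i\e)\|_\infty}.
\]
By induction $u_\e,w_\e\leq Be^{2Bt}\leq2B$, so the modification has no effect. Comparison with $Ce^{Ct-\sqrt{1+|x|^2}}$ shows that $u_\e$ decays exponentially in $x$, and by interpolation so do its first two derivatives. Thus we may integrate by parts, and mass is conserved.

The fields $u_\e\nabla v_\e$ are bounded in $L^2$, uniformly in $t$ and $\e$. Testing \eqref{approx} with $\beta_\e=(u_\e+\e)^m-\e^m$ therefore bounds $\beta_\e$ in $L^2(0,T;H^1)$, and then $\partial_tu_\e$ in $L^2(0,T;H^{-1})$. By the Arzel\`a--Ascoli theorem, along a subsequence, $u_\e(t)\rightharpoonup u(t)$ and $w_\e(t)\rightharpoonup w(t)$ weakly in $L^2$, uniformly in $t$. Since these functions are bounded and $\nabla\K\in L^1+L^2$, it follows that $\nabla v_\e\to\nabla\K*w$ pointwise and boundedly.

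Let $\eta_\delta$ be a mollifier in $x$. From $|u_\e(x)-u_\e(y)|^m\leq|\beta_\e(x)-\beta_\e(y)|$ we get
\[
\|\eta_\delta*u_\e-u_\e\|_{L^{2m}(\R^d\times(0,T))}\leq C\delta^{1/m},
\]
uniformly in $\e$. For fixed $\delta$, $\eta_\delta*u_\e\to\eta_\delta*u$ pointwise and boundedly. Hence $u_\e\to u$ in $L^{2m}_{loc}$ and $\beta_\e\rightharpoonup u^m$ in $L^2(0,T;H^1)$, and we can pass to the limit in \eqref{approx}.
\end{proof}

All further estimates are made directly on weak solutions. We use the following chain rule \cite[Lemme 3.3]{Br}. Let $\varphi$ be proper, convex and lower semicontinuous on a Hilbert space $V$. If $f\in W^{1,2}(0,T;V)$, $g\in L^2(0,T;V)$ and $g(t)\in\partial\varphi(f(t))$ for a.e.\ $t$, then $\varphi(f)$ is absolutely continuous on $[0,T]$, with derivative $(g,f_t)_V$.

\begin{lemma}\label{calc}
Assume \eqref{data}. Every distributional solution satisfying \eqref{class} on some $[0,T]$ is a free energy solution and conserves both masses. The functions $\F$ and $I$ are absolutely continuous, with
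\begin{equation}\label{ids}
\F'=-\D,\qquad I'=2d\int(u^{m_1}+w^{m_2})-2(d-2)\HH .
\end{equation}
Let $\Phi$ be convex, with $\Phi(0)=\Phi'(0)=0$ and $\Phi'(s)$ a locally Lipschitz function of $s^m\in[0,\infty)$. Then $\int\Phi(u)$ is absolutely continuous and
\begin{equation}\label{chain}
\frac{d}{dt}\int\Phi(u)=-\int j_1\cdot\nabla\Phi'(u)=-\int\nabla u^m\cdot\nabla\Phi'(u)+\int\big(u\Phi'(u)-\Phi(u)\big)w .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{The chain rule.} Let $V=\dot H^{-1}(\R^d)$, with $(f,g)_V=\int f\,\K*g$. Since $u_t=\nabla\cdot j_1$ and $j_1\in L^2(\R^d\times(0,T))$, we have $u\in W^{1,2}(0,T;V)$. Its continuous representative is weakly continuous in each $L^p$, $1<p<\infty$, and stays in a set $\{0\leq f\leq C,\ \|f\|_1\leq C\}$. Put $\varphi(f)=\int\Phi(f)$ on this set and $\varphi=\infty$ elsewhere. This functional is convex and lower semicontinuous on $V$, and $-\Delta\Phi'(u)\in L^2(0,T;V)$ is a subgradient at $u$. This gives the first equality in \eqref{chain}. The second follows from $u\nabla\Phi'(u)=\nabla(u\Phi'(u)-\Phi(u))$ and $-\Delta v=w$.

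\textbf{Step 2.} \emph{Moments.} Let $\chi\in C_c^\infty$ be a cut-off function equal to $1$ near the origin. Testing with $\chi(x/R)$ and letting $R\to\infty$ gives conservation of mass. The functions $\psi_R=|x|^2\chi(x/R)^2$ satisfy $|\Delta\psi_R|\leq C$ and $|\nabla\psi_R|\leq C\psi_R^{1/2}$. So Gronwall's lemma bounds $\int\psi_Ru$ uniformly in $R$, and we may test with $|x|^2$. The formula for $I'$ follows, because
\[
\int x\cdot(u\nabla v+w\nabla z)=\iint(x-y)\cdot\nabla\K(x-y)\,u(x)w(y)\,dxdy=-(d-2)\HH .
\]
By \eqref{chain}, $\|u(t)\|_{m+1}$ is continuous, so $u$ is strongly continuous in $L^{m+1}$. The bound on the second moment then gives $u\in C([0,T];L^1)$.

\textbf{Step 3.} \emph{The free energy.} Take $\Phi'(s)=(m's^{m-1}-k)_+$ with $k>0$. Then $\nabla\Phi'(u)=j_1/u+\nabla v$ on $\{m'u^{m-1}>k\}$, and it vanishes elsewhere. Integrate \eqref{chain} in time and let $k\downarrow0$. Monotone and dominated convergence give
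\[
\frac1{m-1}\int\big(u^m(t)-u_0^m\big)=-\int_0^t\!\!\int_{\{u>0\}}\frac{|j_1|^2}{u}-\int_0^t\!\!\int j_1\cdot\nabla v ,
\]
where we used that $j_1=0$ a.e.\ on $\{u=0\}$. In particular $|j_1|^2/u$ is integrable. Hence so is $|\nabla u^m|^2/u$, and $u^{m-1/2}\in L^2(0,T;H^1)$. Finally, $\HH=(u,w)_V$ has derivative $-\int j_1\cdot\nabla v-\int j_2\cdot\nabla z$. Therefore $\F'=-\D$.
\end{proof}

\begin{lemma}\label{maximal}
Under \eqref{data} there is a maximal free energy solution.
\end{lemma}

\begin{proof}
By Lemmas \ref{local} and \ref{calc}, we can solve successively on $[t_n,t_{n+1}]$, where $t_0=0$ and $t_{n+1}=t_n+1/(3N(t_n)+3)$. Let $\Tm=\lim t_n$. If $\Tm<\infty$, then $N(t_n)\to\infty$.

To obtain the full limit, take $\Phi(s)=s^p$ in \eqref{chain} and let $p\to\infty$. This gives $N(t)\leq N(s)\exp\int_s^tN$ for $s<t$, and hence $\exp(-\int_s^tN)\geq1-(t-s)N(s)$. Since $N$ is unbounded, we must have $N(s)\geq1/(\Tm-s)$ for every $s<\Tm$.
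\end{proof}

\section{The free energy functional}

The HLS inequality \cite[Theorem 4.3]{LL} states that $\|\K*g\|_s\leq C\|g\|_p$ if $1<p<d/2$ and $1/s=1/p-2/d$. Interpolating $L^p$ between $L^1$ and $L^n$, we obtain for every $n>1$
\begin{equation}\label{hls}
\|\K*g\|_{dn/(d-2)}\leq C\|g\|_1^{2/d}\|g\|_n^{1-2/d}.
\end{equation}

\begin{lemma}\label{energy}
If $\sigma>0$, then $\F\geq\A/2-C(M_1,M_2)$ on $S_{M_1}\times S_{M_2}$. If $\sigma<0$ and $M_1,M_2>0$, then $\F$ is unbounded below on the pairs of $C_c^\infty$ functions in $S_{M_1}\times S_{M_2}$.
\end{lemma}

\begin{proof}
If $\sigma>0$, choose $n\in(1,m_2)$ such that $s=dn/(d-2)>m_1'$. By Young's inequality and \eqref{hls},
\[
\HH[f,g]\leq\int f^{s'}+\int(\K*g)^s\leq\int f^{s'}+C\int g^n .
\]
Here $1<s'<m_1$ and $1<n<m_2$. Since $t^p\leq\e t^m+C_\e t$ for $1<p<m$, the first claim follows.

If $\sigma<0$, then also $m_2<m_c$, and these two inequalities allow us to choose $\alpha$ with
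\[
2+d(m_2-1)<\alpha<\min\Big\{\frac{d-2}{m_1-1},\,d\Big\}.
\]
Fix $0\leq\phi\in C_c^\infty$ of unit mass. For large $\lambda$ let
\[
f=\lambda^\alpha\phi(\lambda x)+(M_1-\lambda^{\alpha-d})\phi(x),\qquad g=M_2\lambda^d\phi(\lambda x).
\]
Then $\F[f,g]\leq C(1+\lambda^{\alpha m_1-d}+\lambda^{d(m_2-1)})-c\lambda^{\alpha-2}\to-\infty$.
\end{proof}

The next lemma is the Poincar\'e inequality used in both halves of the proof.

\begin{lemma}\label{poincare}
Let $\omega\geq0$ satisfy $\fint_{B(y,\rho)}\omega\leq\kappa\,\omega(y)$ for all $y$ and $\rho$. If $0\leq f\in W^{1,1}_{loc}(\R^d)$ and $|\{f>0\}|\leq\mu<\infty$, then
\[
\int f\omega\leq C(d)\,\kappa\,\mu^{1/d}\int|\nabla f|\,\omega .
\]
In particular, $\|f\|_2\leq C\mu^{1/d}\|\nabla f\|_2$ if also $f\in H^1$.
\end{lemma}

\begin{proof}
Choose $r$ with $|B_r|=2\mu$. Then $f$ vanishes on at least half of every ball of radius $r$, so for a.e.\ $x$
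\[
f(x)\leq2\fint_{B_r}|f(x+h)-f(x)|\,dh\leq2r\int_0^1\fint_{B_r}|\nabla f(x+sh)|\,dh\,ds .
\]
Multiply by $\omega(x)$, integrate, and substitute $y=x+sh$. The average of $\omega(y-sh)$ over $h\in B_r$ is at most $\kappa\omega(y)$, which proves the inequality. For the last claim, apply it to $f^2$ with $\omega=1$.
\end{proof}

We now estimate the last term of \eqref{key} by the dissipation.

\begin{lemma}\label{diss}
Let $m_1>m_c$ and $q=1/(m_1-1)$. Let $0\leq u,w\in L^1\cap L^\infty$, with $\|u\|_1=M_1$ and $u^{m_1}\in H^1$. Put $v=\K*w$ and $\xi=m_1'u^{m_1-1}-v$. Then for every $k>0$
\[
\int u\xi\leq M_1k+Ck^{-q/d}\,\D^{1/2},\qquad C=C(d,m_1,M_1).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{The weight $v^q$ satisfies the hypothesis of Lemma \ref{poincare}, with $\kappa=\kappa(d,q)$.} The condition $m_1>m_c$ says that $q<d/(d-2)$. Let $p=\max\{q,1\}$, so that $\K^p$ is locally integrable. Then
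\[
\Big(\fint_{B(y,\rho)}\K^p\Big)^{1/p}\leq C\K(y).
\]
This is clear if $\rho\leq|y|/2$. Otherwise $B(y,\rho)\subset B(0,3\rho)$, and the left side is at most $C\rho^{2-d}\leq C\K(y)$. By Minkowski's integral inequality the same bound holds for $v=\K*w$. By Jensen's inequality we may then replace $p$ by $q$.

\textbf{Step 2.} \emph{Truncation.} Let $f=(\xi-k)_+$ and $\Omega=\{\xi>k\}$. As $v\geq0$, the function $f$ is unchanged if $m_1'u^{m_1-1}$ is replaced by $\max\{m_1'u^{m_1-1},k\}$, which is a Lipschitz function of $u^{m_1}$. So $f$ is a bounded function in $H^1_{loc}$, and $u\nabla f=j_1\mathbf 1_\Omega$. On $\Omega$ we have $u=((\xi+v)/m_1')^q$, and therefore
\[
c(\xi^q+v^q)\leq u\leq C(\xi^q+v^q)\quad\text{on }\Omega,\qquad|\Omega|\leq CM_1k^{-q}.
\]
Apply Lemma \ref{poincare} to $f$ with weight $v^q$, and to $(f+k)^qf$ with weight $1$. The gradient of the latter function is at most $(1+q)\xi^q|\nabla f|$ on $\Omega$ and vanishes elsewhere. Hence
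\[
\int uf\leq C\int_\Omega(\xi^q+v^q)f\leq Ck^{-q/d}\int_\Omega(\xi^q+v^q)|\nabla f|\leq Ck^{-q/d}\int|j_1| .
\]
It remains to note that $\int|j_1|\leq(M_1\D)^{1/2}$ and $\xi\leq k+f$.
\end{proof}

The rest of this section is needed only for Theorem \ref{crit}. If $\sigma=0$, then $m_1'=dm_2/(d-2)$, so H\"older's inequality and \eqref{hls} give
\begin{equation}\label{vhls}
\HH[f,g]\leq C_*\|f\|_{m_1}\|g\|_1^{2/d}\|g\|_{m_2}^{m_2/m_1'}.
\end{equation}
Let $C_*$ be the best constant here, and let $C_c$ be the best constant in the inequality $\HH[f,f]\leq C_c\|f\|_1^{2/d}\|f\|_{m_c}^{m_c}$. Define
\begin{equation}\label{masses}
M_{2c}=\Big(\frac{m_1'}{C_*(m_2-1)^{1/m_1'}}\Big)^{d/2},\qquad M_c=\Big(\frac{2}{(m_c-1)C_c}\Big)^{d/2}.
\end{equation}

\begin{lemma}\label{lambda}
The assertions on $\Lambda$ and on the infimum of $\F$ in Theorem \ref{crit} $ii)$ and $iii)$ hold.
\end{lemma}

\begin{proof}
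Let $\m\in L_1$. The scaling $(f,g)\mapsto(\lambda^{dm_2/m_1}f(\lambda x),\lambda^dg(\lambda x))$ preserves $\HH/\A$ and $\|g\|_1$, and can give $\|f\|_1$ any positive value. So the constraint on $\|f\|_1$ may be dropped from the definition of $\Lambda$. Young's inequality gives
\[
\A[f,g]\geq m_1'(m_2-1)^{-1/m_1'}\|f\|_{m_1}\|g\|_{m_2}^{m_2/m_1'},
\]
with equality for a suitable multiple of $f$. Comparing with \eqref{vhls}, we find $\Lambda=(M_2/M_{2c})^{2/d}$.

If $M_2\leq M_{2c}$, then $\F[f,g]\geq0$ for $g\in S_{M_2}$ and $f$ of any mass. Spreading out $f$ and $g$ makes $\A$ tend to zero, so the infimum is zero. A minimizer $(f,g)$ would thus satisfy $\F[f+t\phi,g]\geq\F[f,g]$ for all $t>0$ and $0\leq\phi\in C_c^\infty$. This forces $m_1'f^{m_1-1}\geq\K*g\geq c(1+|x|)^{2-d}$. Since $m_1>m_c$, it contradicts $f\in L^1$.

At $\mathbf I$, the upper bound for $\Lambda$ follows from $\HH[f,g]^2\leq\HH[f,f]\,\HH[g,g]$ and the arithmetic--geometric mean inequality. By \cite[Lemma 3.3]{BCL}, the constant $C_c$ is attained by some $0\leq h\in L^1\cap L^{m_c}$ of unit mass. The pair $(M_1h,M_2h)$ gives the lower bound. If $M_1=M_2=M_c$, the two bounds show that $\Lambda=1$ and that this pair is a minimizer, with $\F=0$.
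\end{proof}

\section{The global existence}

\begin{lemma}\label{bound}
Let $\sigma\geq0$, and let $(u,w)$ be a maximal solution along which $\A$ is bounded. Then $N$ is bounded, and so $\Tm=\infty$.
\end{lemma}

\begin{proof}
We use only that $\theta:=1+2/d-1/m_1-1/m_2>0$, which follows from $\sigma\geq0$ and $m_2>1$. This condition is symmetric in the two species. Fix $T<\Tm$ and let $U$ and $W$ be the suprema of $u$ and $w$ up to time $T$. We treat the case $W^{m_2}\leq U^{m_1}$, the other being symmetric. It suffices to bound $U$ independently of $T$, and we may assume $U>2\|u_0\|_\infty$.

For $k\geq U/2$ put
\[
f=(u-k)_+,\qquad y(t)=\int f^2,\qquad\mu(k)=\sup_{t\leq T}|\{u(t)>k\}| .
\]
If $\mu(k)>0$, then \eqref{chain} with $\Phi(s)=(s-k)_+^2/2$ and Lemma \ref{poincare} give
\[
\frac{y'}2\leq-m_1k^{m_1-1}\int|\nabla f|^2+UW\int f\leq-cU^{m_1-1}\mu(k)^{-2/d}\,y+UW\mu(k)^{1/2}y^{1/2}.
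\]
Since $y(0)=0$, it follows that $y^{1/2}\leq L\mu(k)^{1/2+2/d}$ on $[0,T]$, where $L=CU^{2-m_1+m_1/m_2}$. By Chebyshev's inequality,
\begin{equation}\label{level}
(h-k)\,\mu(h)^{1/2}\leq L\,\mu(k)^{1/2+2/d}\qquad\text{for }h>k\geq U/2 .
\end{equation}
This is trivially true also if $\mu(k)=0$.

The bound on $\A$ gives $\mu(U/2)\leq\mu_0:=CU^{-m_1}$. Set
\[
\mu_n=4^{-n}\mu_0,\qquad k_0=U/2,\qquad k_{n+1}=k_n+2L\mu_n^{2/d}.
\]
By \eqref{level} and induction, $\mu(k_n)\leq\mu_n\to0$. Hence
\[
U\leq\lim k_n\leq U/2+CL\mu_0^{2/d}=U/2+CU^{1-m_1\theta},
\]
so $U^{m_1\theta}\leq C$. No constant depends on $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, existence and part $i)$]
A maximal solution exists by Lemma \ref{maximal}. If $\sigma>0$, Lemmas \ref{calc} and \ref{energy} give $\A(t)\leq2\F(0)+C$, and Lemma \ref{bound} applies.
\end{proof}

\section{Blow up}

\begin{proof}[Proof of Theorem \ref{main} $ii)$]
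The existence of data with negative free energy was shown in Lemma \ref{energy}. Let $\sigma\leq0$, and let $(u,w)$ be a maximal solution with $\F(0)<0$. Put $E=-\F$, so that $E'=\D$ and $E\geq E(0)>0$. We must show that $\Tm<\infty$.

If $m_1\leq m_c$, then $d\leq(d-2)/(m_i-1)$ for $i=1,2$. So \eqref{ids} gives the classical bound $I'\leq-2(d-2)E(0)$. Since $I\geq0$, we get $\Tm<\infty$.

Let $m_1>m_c$. Substitute
\[
\int w^{m_2}=(m_2-1)\Big(\F+\HH-\frac1{m_1-1}\int u^{m_1}\Big),\qquad\HH=m_1'\int u^{m_1}-\int u\xi
\]
into \eqref{ids}, in this order. The result is
\[
\frac{I'}{2d}=(m_2-1)\F+\frac{m_1-m_2-m_1(m_c-m_2)}{m_1-1}\int u^{m_1}+(m_c-m_2)\int u\xi .
\]
The middle coefficient equals $\sigma$, so this is \eqref{key}. Recall that $\sigma\leq0$ and $0\leq m_c-m_2<1$. Put $\gamma=d(m_2-1)$, and apply Lemma \ref{diss} at a.e.\ time with $k=\gamma E/(4dM_1)$. With Young's inequality we obtain
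\[
I'\leq-\tfrac32\gamma E+CE^{-q/d}\,\D^{1/2}\leq-\gamma E+CE^{-1-2q/d}E' .
\]
The last term is a time derivative. Thus, for some $C_1=C_1(d,\m,M_1)>0$,
\[
\frac{d}{dt}\Big(I+C_1E^{-2q/d}\Big)\leq-\gamma E\leq-\gamma E(0).
\]
The quantity in parentheses is positive, and therefore
\[
\Tm\leq\frac{I(0)+C_1E(0)^{-2q/d}}{\gamma E(0)}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
If $\Lambda<1$, then $(1-\Lambda)\A(t)\leq\F(0)$, and Lemma \ref{bound} applies. If $\Lambda>1$, some pair in $S_{M_1}\times S_{M_2}$ has $\F<0$. By \eqref{vhls} and density we may take it in $C_c^\infty$, and Theorem \ref{main} $ii)$ applies. This proves $i)$.

By Lemma \ref{lambda}, only the last assertion of $ii)$ and part $iv)$ remain. Fix $0\leq\phi_1,\phi_2\in C_c^\infty$ with $\|\phi_1\|_{m_1/m_2}=\|\phi_2\|_1=1$. Then
\[
\F[X\phi_1,M_2\phi_2]\leq C(X^{m_1}+M_2^{m_2})-cXM_2,
\]
so we can take $N_0=C/c$.

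Finally, put $a=\int u^{m_1}$ and $b=\int w^{m_2}$. By \eqref{ids} and \eqref{vhls},
\[
\frac{a}{m_1-1}+\frac{b}{m_2-1}\leq\F(0)+Ca^{1/m_1}b^{1/m_1'} .
\]
Young's inequality gives both $a\leq C(1+b)$ and $b\leq C(1+a)$. If $\Tm<\infty$, then $a+b$ is unbounded by Lemma \ref{bound}, and $iv)$ follows.
\end{proof}

\end{document}
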